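\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{charter}
\usepackage{hyperref}
\addtokomafont{title}{\rmfamily}
\addtokomafont{section}{\rmfamily}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\myThmName}{}
\newtheorem{namet}[theo]{\myThmName}
\newenvironment{nthm}[1]{\renewcommand{\myThmName}{#1}\begin{namet}}{\end{namet}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{exas}[theo]{Examples}
\newtheorem{rema}[theo]{Remark}
\newtheorem{named}[theo]{\myThmName}
\newenvironment{ndef}[1]{\renewcommand{\myThmName}{#1}\begin{named}}{\end{named}}
\newcommand{\OO}{\mathbb{O}}
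\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\gal}[1]{\overline{#1}}
\newcommand{\Zm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Zor}{Zor}
\DeclareMathOperator{\Char}{char}

\title{Extending Isomorphisms between Subalgebras of Octonion Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
  We show that every isomorphism between subalgebras of an octonion
  algebra over a field extends to an automorphism, unless it matches
  the ground field with the span of a proper idempotent. The result
  holds over every semilocal ring, and indeed over every LG ring, for
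  subalgebras that are direct summands. Over such rings we also
  classify these subalgebras in the split algebra. For unital
  subalgebras of rank at least five, the extension theorem holds over
  every commutative ring. In that generality it fails for each of the
  ranks two, three and four.
\end{abstract}

\section*{Introduction}

Witt's theorem extends isometries between arbitrary subspaces of a
non-singular quadratic space. The Skolem--Noether theorem extends
isomorphisms between simple subalgebras of a central simple algebra.
For octonion algebras, the classical result of this kind concerns
composition subalgebras (see~\cite[1.7.3]{SV}). A split octonion
algebra has many other subalgebras: they may be nilpotent,
non-associative, or without a neutral element.

Knarr and Stroppel~\cite{KS} have classified all subalgebras of an
octonion algebra~$\OO$ over a field~$F$. Going through their list,
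they find that isomorphic subalgebras lie in the same orbit
under~$\Aut_F(\OO)$, except for~$F$ and the spans of proper
idempotents. This provides \emph{some} isomorphism that extends. They
leave open which automorphisms of a subalgebra are induced by
automorphisms of~$\OO$ (see~\cite[8.3]{KS}).

In the present paper, we prove that \emph{every} isomorphism extends,
with the same single exception, and we replace the field by a ring.
Consider octonion algebras $C$ and~$C'$ over a commutative ring~$R$,
and an isomorphism $\varphi\colon A\to A'$ between subalgebras that are
direct summands. Assume $A\cap R=A'\cap R$; this is obviously
necessary, and it is automatic unless $A$ has rank one at some prime.
We show that $\varphi$ extends to an isomorphism $C\to C'$
\begin{itemize}
\item if $R$ is an LG ring (for instance, a field or a semilocal ring)
  and the norms of $C$ and~$C'$ are isometric, see~\ref{main};
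\item for arbitrary~$R$, with no assumption on the norms, if $R+A$ has
  rank at least five at each prime, see~\ref{allRings}.
\end{itemize}
There is no restriction on the characteristic or on the residue
fields. The bound five is optimal (see~\ref{sphere}), and the
restriction to direct summands is needed (see~\ref{notPrimitive}).

The proof does not use the classification in~\cite{KS}. We obtain such
a classification afterwards, over any LG ring (see~\ref{orbits}). For
fields, we settle the third problem of~\cite[8.3]{KS}, both for linear
and for $\ZZ$-linear automorphisms (see~\ref{induced}). As byproducts,
we get a criterion for tuples of octonions to lie in one orbit, and we
find that pointwise stabilizers in groups of type~$\mathrm G_2$ acting
on octonions are smooth (see~\ref{tuples} and~\ref{smooth}).

Combining Witt's theorem with doubling is the classical strategy
(cp.~\cite[1.7]{SV}). The idea of doubling along an element that is
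\emph{not orthogonal} to the subalgebra is due to Garibaldi and
Petersson, who used it to extend isomorphisms between inseparable
subfields in characteristic two~\cite[5.7]{GP}. Extension results for
quaternion subalgebras and for single elements are found
in~\cite[4.1,~4.4]{KS}. Orbits on pairs of octonions over
algebraically closed fields were listed by Lopatin and
Zubkov~\cite{LZ}. The case $A=R$ of~\ref{main} is the known norm
equivalence theorem over LG rings (see~\cite{GPR}); by an example of
Gille~\cite{Gi}, it fails over general rings. The abstract algebras of
ranks three and four that we meet have been studied by
Voight~\cite{V1,V2}.

\section{Octonion algebras over rings}

\begin{defi}
  Let $R\ne\{0\}$ be a commutative associative ring with~$1$. An
  \emph{octonion algebra} over~$R$ is an algebra~$C$ with neutral
  element~$1$, finitely generated projective of rank~$8$ as a module,
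  with a quadratic form~$\N$ such that $\N(1)=1$ and
  $\N(xy)=\N(x)\N(y)$. The polar form $(x|y):=\N(x+y)-\N(x)-\N(y)$ is
  required to identify $C$ with its dual. We identify $R$ with the
  direct summand~$R1$, and put $\T(x):=(x|1)$ and $\gal x:=\T(x)-x$.
  Throughout, $C$ and~$C'$ are octonion algebras over~$R$, and both
  norms are denoted by~$\N$.

  A \emph{subalgebra} is a submodule closed under multiplication. It
  is \emph{unital} if it contains~$1$, and \emph{primitive} if it is a
  direct summand of the module~$C$. Over a field, all subalgebras are
  primitive. Isomorphisms are $R$-linear unless stated otherwise.

  For a maximal ideal~$\mm$ and a module~$M$ we write
  $M(\mm):=M/\mm M$. An element of a finitely generated projective
  module~$M$ is \emph{unimodular} if it is non-zero in each~$M(\mm)$.
  A vector is \emph{singular} if the quadratic form vanishes on it,
  and a submodule is \emph{totally singular} if all its elements are
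  singular. If $A$ is a direct summand of~$C$ then so is~$A^\perp$,
  and we have $A^{\perp\perp}=A$ and $A^\perp(\mm)=A(\mm)^\perp$.
\end{defi}

The first four of the following facts are standard,
see~\cite{McC,GPR}.

\begin{nthm}{Properties of octonion algebras}\label{prop}
  Let\/ $x,y,z\in C$.
  \begin{enumerate}
  \item\label{quad} We have $x^2=\T(x)x-\N(x)$ and
    $xy+yx=\T(x)y+\T(y)x-(x|y)$. The map $x\mapsto\gal x$ is an
    involutory anti-automorphism, and $(x|y)=\T(x\gal y)$.
  \item\label{cancel} $\gal x(xy)=\N(x)y=(yx)\gal x$.
  \item\label{adj} $(zx|y)=(x|\gal zy)$ and $(xz|y)=(x|y\gal z)$.
  \item\label{moufang} Any two elements generate an associative
    subalgebra. Moreover, $(zx)(yz)=z(xy)z$ and
    $zxz=(z|\gal x)z-\N(z)\gal x$.
  \item\label{ann} Let\/ $R$ be a field. For $u\ne0$, the space
    $\{a\in C\mid au=0\}$ is totally singular (by~\ref{cancel}), so
    its dimension is at most~$4$. If\/ $u,v$ are linearly independent
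    then $\{a\in C\mid au=0=av\}$ has dimension at most~$2$
    (see~{\upshape\cite[Lemma~1, Theorem~4]{BS}}, restated
    in~{\upshape\cite[3.6]{KS}}).
  \end{enumerate}
\end{nthm}

We also use Witt's theorem over fields of any
characteristic~\cite[8.3]{EKM}: if two quadratic spaces with
non-degenerate polar forms are isometric, then each bijective isometry
between subspaces extends to an isometry of the whole spaces.

\begin{ndef}{LG rings}\label{LG}
  The ring~$R$ is an \emph{LG ring} if each polynomial over~$R$ (in
  several variables) that takes a non-zero value over every
  field~$R/\mm$ takes an invertible value over~$R$. Examples are
  semilocal rings, zero-dimensional rings, and the ring of all
  algebraic integers. Direct factors of LG rings are LG rings, and
  finitely generated projective modules of constant rank over LG rings
  are free. See~\cite{EG} and~\cite[Section~1]{GN}.

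  We apply the definition in the following form. Suppose we are given
  finitely many matrices whose entries are polynomials in
  $t=(t_1,\dots,t_k)$, and that over each~$R/\mm$ some value of~$t$
  gives all of them full rank. Then a single $t\in R^k$ gives all of
  them full rank modulo every~$\mm$. To see this, form for each matrix
  the linear combination of its maximal minors with new variables as
  coefficients, and multiply these polynomials. Recall that a matrix
  with full rank modulo every~$\mm$ is either split injective or
  surjective, according to its shape.
\end{ndef}

\begin{lemm}\label{norms}
  Isomorphisms between primitive unital subalgebras of\/ $C$ and\/~$C'$
  preserve the norm.
\end{lemm}
\begin{proof}
  After localizing, the first subalgebra has a basis
  $1,x_1,\dots,x_k$. If $1,x$ are linearly independent over~$R$ then
  the equation $x^2=\T(x)x-\N(x)$ determines $\T(x)$ and~$\N(x)$. So
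  the values $\T(x_i)$, $\N(x_i)$ and $\N(x_i+x_j)$ for $i\ne j$ are
  preserved. Together with $\N(1)=1$ they determine the quadratic
  form.
\end{proof}

\begin{lemm}\label{unit}
  Let\/ $\varphi\colon A\to A'$ be an isomorphism between primitive
  subalgebras of\/ $C$ and\/~$C'$.
  \begin{enumerate}
  \item The ideal $A\cap R$ is generated by an idempotent, and $R+A$
    is primitive.
  \item If\/ $A\cap R=A'\cap R$ then $\varphi$ extends to an
    isomorphism $R+A\to R+A'$.
  \item\label{auto} If no $A(\mm)$ has dimension~$1$ then
    $A\cap R=A'\cap R$.
  \end{enumerate}
\end{lemm}
\begin{proof}
  Let $J$ be the ideal of values at~$1$ of the linear forms on~$C$
  that vanish on~$A$. As $C/A$ is finitely generated projective, $J$
  is finitely generated and its formation commutes with localization.
  If $1\notin A(\mm)$ then $J_\mm=R_\mm$. If $1\in A(\mm)$ then some
  $a\in A$ has $\N(a)\notin\mm$, and $\N(a)=\T(a)a-a^2\in A$ gives
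  $J_\mm=\{0\}$. Hence $J=R(1-e)$ with an idempotent~$e$, and
  $A\cap R=Re$. Over~$Re$ the subalgebra is unital. Over $R(1-e)$ the
  element~$1$ is unimodular in~$C/A$, so $R\oplus A$ is primitive
  there. This yields the first two assertions.

  If $A\cap R\ne A'\cap R$ then, by symmetry, we may pass to a residue
  field over which $1\in A$ and $1\notin A'$. The neutral element
  $p:=\varphi(1)$ of~$A'$ then has $\N(p)=\T(p)p-p^2\in A'$, so
  $\N(p)=0$. Each $a\in A'$ satisfies $a=pap=(p|\gal a)p$
  by~\ref{prop}\ref{moufang}. Thus $\dim A'=1$.
\end{proof}

\section{Examples of subalgebras}

The \emph{split} octonion algebra $\Zor(R)$ consists of the matrices
$\Zm{\alpha}{u}{v}{\beta}$ with $\alpha,\beta\in R$ and $u,v\in R^3$.
Its norm $\alpha\beta-u\cdot v$ is hyperbolic, and its product is
\[
  \begin{pmatrix}\alpha&u\\v&\beta\end{pmatrix}
  \begin{pmatrix}\alpha'&u'\\v'&\beta'\end{pmatrix}
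  =\begin{pmatrix}
    \alpha\alpha'+u\cdot v'&\alpha u'+\beta'u-v\times v'\\
    \alpha'v+\beta v'+u\times u'&\beta\beta'+v\cdot u'
  \end{pmatrix}.
\]
We write $e_1,e_2,e_3$ for the standard basis of~$R^3$.

\begin{ndef}{Algebras with two generators}\label{twoGen}
  Let $B(\alpha,\beta,a,b,c)$ be the associative unital algebra with
  generators $x,y$ and relations
  \[
    x^2=\alpha x-a,\qquad y^2=\beta y-b,\qquad xy+yx=\alpha y+\beta x-c .
  \]
  It is spanned by $1,x,y,xy$. For any $x,y\in C$, it follows
  from~\ref{prop} that $R+Rx+Ry+Rxy$ is a subalgebra, and a
  homomorphic image of $B(\T(x),\T(y),\N(x),\N(y),(x|y))$. The two are
  isomorphic if $1,x,y,xy$ are linearly independent in~$C$.
\end{ndef}

\begin{exas}\label{exas}
  The following are primitive unital subalgebras of~$\Zor(R)$.
  \begin{enumerate}
  \item The elements $x=\Zm{\alpha}{e_1}{-ae_1}{0}$ and
    $y=\Zm{\beta}{e_2}{-ce_1-be_2}{0}$ have traces $\alpha,\beta$ and
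    norms $a,b$, and $(x|y)=c$. The coordinates $u_1,u_2,v_3$ and the
    lower right entry of $1,x,y,xy$ form an invertible matrix. So we
    obtain copies of $B(\alpha,\beta,a,b,c)$ and of
    $R[X]/(X^2-\alpha X+a)$, for all values of the parameters.
  \item For $s,t\in R$, put $x=\Zm{s}{e_1}{0}{0}$ and
    $y=\Zm{0}{0}{ste_1+e_2}{t}$. Then $x^2=sx$, $xy=tx$, $yx=sy$ and
    $y^2=ty$. The subalgebra $R+Rx+Ry$ has rank~$3$.
  \item The equations $v_1=u_2=0$ define a subalgebra of rank~$6$.
    Adding the equation $u_3=0$ gives one of rank~$5$.
  \end{enumerate}
\end{exas}

The next two examples mark the limits of any extension theorem.

\begin{exam}\label{sphere}
  Let $R=\mathbb R[X_1,X_2,X_3]/(X_1^2+X_2^2+X_3^2-1)$ and
  $C=\Zor(R)$. For $u\in R^3$ with $u\cdot u=1$, the map
  \[
    \iota_u\colon R^{2\times2}\to C\colon
    \Zm{\alpha}{\beta}{\gamma}{\delta}\mapsto
    \Zm{\alpha}{\beta u}{\gamma u}{\delta}
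  \]
  is an isomorphism onto a primitive unital subalgebra. Put
  $n_u:=\Zm0u00$. The product formula shows
  \[
    \{c\in1^\perp\mid n_uc=0\}\,/\,Rn_u\;\cong\;\{v\in R^3\mid u\cdot v=0\}.
  \]
  For $u=e_1$ this module is free. For $u=s:=(X_1,X_2,X_3)$ it is not,
  because the real $2$-sphere has no nowhere vanishing tangent vector
  field. So no automorphism of~$C$ maps $n_{e_1}$ to~$n_s$.

  Hence $\iota_s\iota_{e_1}^{-1}$ does not extend to~$C$. Neither do
  its restrictions to the image of the upper triangular matrices and
  to $R+Rn_{e_1}$. These are counterexamples of ranks $4$, $3$
  and~$2$. In the last two cases the isomorphic subalgebras are not
  even in the same orbit, because $Rn_u$ is the set of their elements
  of square zero.
\end{exam}

\begin{exam}\label{notPrimitive}
  Let $R$ be a discrete valuation ring with prime element~$\pi$, and
  let $n=\Zm{0}{e_1}{0}{0}$. The subalgebras $R+Rn$ and $R+R\pi n$ are
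  isomorphic. Only the first one is primitive, so they lie in
  different orbits.
\end{exam}

\section{Doubling along an arbitrary element}

In this section, $\varphi\colon A\to A'$ is an isomorphism between
primitive unital subalgebras of $C$ and~$C'$.

\begin{defi}
  A pair $(z,z')\in C\times C'$ is \emph{admissible} if $\N(z)=\N(z')$
  and $(a|z)=(\varphi(a)|z')$ for each $a\in A$.
\end{defi}

The following lemma is modelled on the non-orthogonal Cayley--Dickson
construction of~\cite{GP}. We do not assume that $A$ is associative,
nor that the sum $A+Az$ is direct.

\begin{nthm}{Lemma: doubling}\label{double}
  Let\/ $(z,z')$ be admissible. Then
  \[
    \Delta:=\{(a+bz,\ \varphi(a)+\varphi(b)z')\mid a,b\in A\}
  \]
  is a subalgebra of\/ $C\times C'$, and the two components of each
  element of\/~$\Delta$ have the same norm. Moreover:
  \begin{enumerate}
  \item\label{inj} If the maps $(a,b)\mapsto a+bz$ and
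    $(a,b)\mapsto\varphi(a)+\varphi(b)z'$ are injective then $\Delta$
    is the graph of an isomorphism $A+Az\to A'+A'z'$
    extending~$\varphi$.
  \item\label{surj} If\/ $A+Az=C$ then $\Delta$ is the graph of an
    isomorphism $C\to C'$ extending~$\varphi$.
  \end{enumerate}
\end{nthm}
\begin{proof}
  For all $a,b,z$ in an octonion algebra, we have
  \begin{align}
    za&=\gal az+\T(z)a-(a|z),\label{e1}\\
    (bz)a&=(b\gal a)z+\T(z)ba-(a|z)b,\label{e2}\\
    a(zb)&=z(\gal ab)+\T(z)ab-(a|z)b,\label{e3}\\
    (za)(bz)&=(z|\gal{ab})z-\N(z)\gal{ab}.\label{e4}
  \end{align}
  Here \eqref{e1} is~\ref{prop}\ref{quad}, the identities \eqref{e2}
  and~\eqref{e3} are linearizations of~\ref{prop}\ref{cancel},
  and~\eqref{e4} is~\ref{prop}\ref{moufang}.

  Let $\Gamma$ be the graph of~$\varphi$, and $\zeta:=(z,z')$.
  By~\ref{norms}, the subalgebra~$\Gamma$ is invariant under
  componentwise conjugation. Apply the four identities in both
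  components, with $a,b\in\Gamma$ and $\zeta$ in place of~$z$. By
  admissibility, the scalar coefficients in the two components agree.
  So \eqref{e1} gives $\Delta=\Gamma+\Gamma\zeta=\Gamma+\zeta\Gamma$.
  The other identities show that $(\Gamma\zeta)\Gamma$,
  $\Gamma(\zeta\Gamma)$ and $(\zeta\Gamma)(\Gamma\zeta)$ lie
  in~$\Delta$. Thus $\Delta$ is a subalgebra. The claim about norms
  follows from $\N(a+bz)=\N(a)+(\gal ba|z)+\N(b)\N(z)$.

  Assertion~\ref{inj} is now clear. In case~\ref{surj}, projectivity
  yields a linear map $g\colon C\to C'$ whose graph lies in~$\Delta$.
  It preserves the norm, so it is bijective because both spaces are
  non-singular of rank~$8$. If $(0,c')\in\Delta$ then $c'$ is
  orthogonal to $g(C)=C'$, and $c'=0$. Hence $\Delta$ is the graph
  of~$g$.
\end{proof}

Taking $\varphi=\mathrm{id}$ and $z'=z$, we see that $A+Az$ is a
subalgebra for each $z\in C$. From \ref{prop}\ref{adj}, \eqref{e1}
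and~\eqref{e3} we also obtain:

\begin{coro}\label{module}
  For $a,b\in A$ and $u\in A^\perp$, we have $au\in A^\perp$,
  $ua=\gal au$, and $a(bu)=(ba)u$. \qed
\end{coro}

\section{Subalgebras over fields}

Our aim is to find admissible pairs for which the doubles are as large
as possible. The first lemma is valid over any ring. It is a case of
Voight's description~\cite{V1} of rings of rank three with a standard
involution.

\begin{lemm}\label{rank3}
  Let $A$ be a subalgebra of\/~$C$ with a basis $1,x,y$. Then
  $A=R\oplus M$, where $M$ is free of rank~$2$ and totally singular,
  and $uv=\T(v)u$ for all $u,v\in M$.
\end{lemm}
\begin{proof}
  Subtracting suitable scalars from $x$ and~$y$, we achieve
  $xy=\delta\in R$. Then $\N(x)y=\gal x(xy)=\delta\T(x)-\delta x$
  gives $\N(x)=\delta=0$, and $\N(y)x=(xy)\gal y=0$ gives $\N(y)=0$.
  Since $(x|\gal y)=\T(xy)=0$, the module $M:=Rx+R\gal y$ is totally
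  singular. Finally, $xy=0$ and $\gal y\,\gal x=0$ mean
  $x\gal y=\T(\gal y)x$ and $\gal yx=\T(x)\gal y$, and the squares are
  given by~\ref{prop}\ref{quad}.
\end{proof}

For the rest of this section, $R=F$ is a field and $A$ is a unital
subalgebra of~$C$ of dimension~$r$.

\begin{lemm}\label{four}
  If\/ $r\ge4$ then there are $x,y\in A$ such that $1,x,y,xy$ are
  linearly independent. Moreover, there is $z\in C$ with $A+Az=C$.
\end{lemm}
\begin{proof}
  Suppose that no such $x,y$ exist. Then each subspace of~$A$
  containing~$1$ is a subalgebra. By~\ref{rank3}, each
  three-dimensional one contains an element $n\ne0$ with $n^2=0$. So
  we find two such elements $n_1,n_2$ with $1,n_1,n_2$ linearly
  independent.

  Consider any $n\in A$ with $n^2=0\ne n$, and
  $a\in A\smallsetminus(F+Fn)$. Write $an=\gamma+\beta n+\alpha a$.
  Then $0=(an)n=\gamma n+\alpha(\gamma+\beta n+\alpha a)$ yields
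  $\alpha=0=\gamma$. Thus $An\subseteq Fn$, and $nA\subseteq Fn$ by
  conjugation. In particular $n_1n_2=0=n_2n_1$, so $n_1+n_2$ has
  square zero as well. Each element of~$A$ therefore acts on
  $Fn_1+Fn_2$ as a scalar. Then a hyperplane of~$A$ annihilates both
  $n_1$ and~$n_2$, contradicting~\ref{prop}\ref{ann}.

  So we have a four-dimensional subalgebra $B=F+Fx+Fy+Fxy$ of~$A$. Let
  $s(b)$ be the coefficient of~$xy$ in $b\in B$. With respect to
  $1,x,y,xy$, the bilinear form $(b,a)\mapsto s(ba)$ has the invertible
  matrix
  \[
    \begin{pmatrix}0&0&0&1\\0&0&1&*\\0&-1&0&*\\1&*&*&*\end{pmatrix}.
  \]
  The space $B^\perp$ is not totally singular, for otherwise it would
  equal~$B$ and contain~$1$. Pick $u\in B^\perp$ with $\N(u)\ne0$.
  Then $b\mapsto bu$ is a bijection from $B$ onto~$B^\perp$, and there
  is $z\in C$ with $(bu|z)=s(b)$ for all $b\in B$. If $bu$ is
  orthogonal to~$Bz$ then~\ref{module} gives
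  \[
    0=(bu|\gal az)=(a(bu)|z)=((ba)u|z)=s(ba)\quad\text{for all }a\in B,
  \]
  and $b=0$ follows. Thus $(B+Bz)^\perp=\{0\}$, and $A+Az=C$.
\end{proof}

\begin{prop}\label{field}
  Assume that $C$ and\/~$C'$ have isometric norms, and let
  $\varphi\colon A\to A'$ be an isomorphism onto a unital subalgebra
  of\/~$C'$. Then there is an admissible pair $(z,z')$ with
  \[
    \dim(A+Az)=\dim(A'+A'z')=\min(2r,8).
  \]
\end{prop}
\begin{proof}
  By~\ref{norms} and Witt's theorem, $\varphi$ extends to an isometry
  $g\colon C\to C'$. For each $z\in C$, the pair $(z,z')$ with
  $z':=g(z)$ is admissible. If $r=1$, any $z\notin F$ will do. If
  $r\ge4$, we use~\ref{four} and~\ref{double}\ref{surj}.

  Let $r\in\{2,3\}$. For $r=2$ put $B:=A$ and $n:=0$. For $r=3$ write
  $A=F\oplus M$ as in~\ref{rank3}, and choose $n\in M\smallsetminus\{0\}$
  with $\T(n)=0$. Then $n\in A^\perp$ and $An\subseteq Fn$, and
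  $A=B\oplus Fn$ for a two-dimensional unital subalgebra~$B$. We claim
  that there is $z\in n^\perp$ such that $H:=B+Bz$ has dimension~$4$
  and non-degenerate polar form.

  If the polar form is non-degenerate on~$B$, take $z\in A^\perp$ with
  $\N(z)\ne0$. This is possible because $\dim A^\perp>4$. Otherwise
  $B=F+Fx$ with $\T(x)=0=(x|x)$, in any characteristic. Then choose
  $z$ with $\T(z)=0$, $(x|z)=1$ and $(n|z)=0$. The Gram matrix of
  $1,xz,x,z$ is block diagonal, with invertible blocks
  $\Zm{2}{-1}{-1}{0}$ and $\Zm011{2\N(z)}$. The claim is proved.

  By~\ref{double}, the space $H':=\varphi(B)+\varphi(B)z'$ has the
  same Gram matrix as~$H$. This settles $r=2$. For $r=3$, we have
  $(n|bz)=(\gal bn|z)=0$ for $b\in B$, so $n\in H^\perp$. Hence the
  subalgebra $A+Az$ contains the direct sum $H\oplus Hn$. The
  annihilator of~$n$ in~$H$ is totally singular, and so has dimension
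  at most~$2$. Thus $\dim Hn\ge2$ and $\dim(A+Az)=6$. The same
  argument applies in~$C'$, since $\varphi(n)$ is non-zero, and
  orthogonal to~$H'$ by~\ref{double}.
\end{proof}

The next lemma is also contained in~\cite[6.2,~7.1]{KS}. We give a
direct proof.

\begin{lemm}\label{large}
  If\/ $4<r<8$ then $r\le6$, and $A$ is not associative.
\end{lemm}
\begin{proof}
  Let $Y:=A^\perp$ and $u\in Y\smallsetminus\{0\}$. The map
  $A\to Y\colon a\mapsto au$ has a non-zero kernel, of dimension at
  most~$4$. So $\N(u)=0$ and $r\le4+(8-r)$. Hence $Y\subseteq A$ and
  $\dim Y\ge2$.

  There is $p\in A$ such that the polar form is non-degenerate on
  $B:=F+Fp$, that is, $\N(p-\gal p)=4\N(p)-\T(p)^2\ne0$. If
  $\Char F=2$, use $1\notin Y$ to find $p$ with $\T(p)\ne0$. Otherwise
  note that $A\cap1^\perp$ has dimension at least~$4$ and is
  orthogonal to the non-singular vector~$1$, so it is not totally
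  singular. For $c\in A\cap B^\perp$ we have $pc-cp=(p-\gal p)c$
  by~\ref{module}. The commutators in~$A$ thus span a space of
  dimension at least $r-2\ge3$. If $A$ were associative then
  $(ab)u=a(bu)=(ba)u$ would show that this space annihilates~$Y$. That
  contradicts~\ref{prop}\ref{ann}.
\end{proof}

\section{Extension over LG rings}

Witt's theorem fails for direct summands over semilocal rings. For
instance, over the ring of rational numbers with denominator prime
to~$6$, no isometry of the form~$XY$ maps $(1,6)$ to~$(2,3)$. We
therefore find admissible pairs by parametrizing them. The following
lemma is related to Witt cancellation over LG rings (cp.~\cite{GN}).

\begin{lemm}\label{param}
  Let $R$ be an LG ring, and endow $V=R^n\oplus R^n$ with the form
  $q(u,v)=u\cdot v$. Let\/ $\Gamma$ be a totally singular direct
  summand of constant rank $r\le n-2$. Then there is a polynomial map
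  $\pi\colon R^k\to\Gamma^\perp$ with $q\circ\pi=0$ whose reduction
  modulo any~$\mm$ attains each singular vector
  of\/~$\Gamma(\mm)^\perp$.
\end{lemm}
\begin{proof}
  For each alternating matrix~$S$, the maps $(u,v)\mapsto(u,v+Su)$ and
  $(u,v)\mapsto(u+Sv,v)$ are isometries. We claim that each unimodular
  singular vector $(u,v)$ has the form $(w+S'Sw,\,Sw)$, with $w$
  unimodular and $S,S'$ alternating.

  Over each residue field some alternating~$S'$ satisfies
  $u-S'v\ne0$: take $S'=0$ if $u\ne0$, and use $n\ge2$ otherwise.
  By~\ref{LG} there is~$S'$ over~$R$ such that $w:=u-S'v$ is
  unimodular. We have $w\cdot v=0$. Choose $t$ with $t\cdot w=1$. Then
  $S:=vt^\top-tv^\top$ satisfies $Sw=v$, as required.

  For $r=0$ we take $\pi(w,S,S'):=(w+S'Sw,Sw)$, and apply the claim to
  the residue fields. Now let $r>0$. By the claim, an isometry moves
  the first vector of a basis of~$\Gamma$ to some $(w,0)$. As $R^n/Rw$
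  is free, we may assume that this vector is the first standard basis
  vector~$e$. Then $e^\perp=Re\oplus V_1$, where $V_1$ is the standard
  hyperbolic space of rank $2(n-1)$. Moreover, $\Gamma=Re\oplus\Gamma_1$
  with $\Gamma_1:=\Gamma\cap V_1$, and
  $\Gamma^\perp=Re\oplus(\Gamma_1^\perp\cap V_1)$. Induction yields a
  map~$\pi_1$ for $\Gamma_1\subseteq V_1$, and we put
  $\pi(\lambda,t):=\lambda e+\pi_1(t)$.
\end{proof}

\begin{nthm}{Extension Theorem}\label{main}
  Let $R$ be an LG ring, and let $C$ and\/~$C'$ be octonion algebras
  over~$R$ with isometric norms. An isomorphism $\varphi\colon A\to A'$
  between primitive subalgebras extends to an isomorphism $C\to C'$ if,
  and only if, $A\cap R=A'\cap R$. This condition holds whenever $A$
  and $A'$ are unital, and whenever no $A(\mm)$ has dimension~$1$.
\end{nthm}
\begin{proof}
  The condition is necessary, and the last assertion follows
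  from~\ref{unit}\ref{auto}. For sufficiency, we may assume
  by~\ref{unit} that $A$ and $A'$ are unital. Decomposing $R$ into
  finitely many factors, we may assume that $A$ has constant rank~$r$.
  The case $r=8$ is trivial, so $r\le6$ by~\ref{large}.

  Endow $V:=C\oplus C'$ with the form $q(x,x'):=\N(x)-\N(x')$. This
  space is hyperbolic. Indeed, the graph of an isometry $C\to C'$ is a
  totally singular direct summand with a basis $c_1,\dots,c_8$. Choose
  $f_j\in V$ with $(c_i|f_j)=\delta_{ij}$. Then the vectors
  $f_j-q(f_j)c_j-\sum_{i<j}(f_i|f_j)c_i$ complete the $c_i$ to a
  hyperbolic basis.

  By~\ref{norms}, the graph~$\Gamma$ of~$\varphi$ is a totally singular
  direct summand of~$V$. The admissible pairs are precisely the
  singular vectors in~$\Gamma^\perp$. Take $\pi$ as in~\ref{param}, and
  write $\pi(t)=(z(t),z'(t))$. The linear maps
  \[
    (a,b)\mapsto a+b\,z(t)\qquad\text{and}\qquad
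    (a,b)\mapsto\varphi(a)+\varphi(b)\,z'(t)
  \]
  on $A\oplus A$ are described by $8\times2r$ matrices that are
  polynomial in~$t$. By \ref{field} and~\ref{param}, over each residue
  field there is a value of~$t$ for which both have full rank.
  By~\ref{LG} there is $t\in R^k$ such that both have full rank modulo
  every~$\mm$. Let $(z,z'):=\pi(t)$.

  If $r\ge4$ then $A+Az=C$, and~\ref{double}\ref{surj} gives the
  extension. If $r\le3$ then both maps are split injective, and
  \ref{double}\ref{inj} extends $\varphi$ to an isomorphism between
  primitive unital subalgebras of rank~$2r$. We then repeat the
  argument; the process ends after at most three steps.
\end{proof}

\begin{coro}\label{split}
  If\/ $R$ is an LG ring and\/ $C$ contains a unimodular singular
  element then $C\cong\Zor(R)$.
\end{coro}
\begin{proof}
  Let $u$ be such an element, and choose $v$ with $(u|v)=1$. Then
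  $p:=u\gal v$ has trace~$1$ and norm~$0$. By~\ref{prop}\ref{cancel}
  we have $C=pC\oplus\gal pC$. Both summands are totally singular, so
  they are dual to each other, and free of rank~$4$. Thus $\N$ is
  hyperbolic, and~\ref{main} applies with $A=R$.
\end{proof}

\section{Subalgebras of rank greater than four}

In this section, $R$ is an arbitrary commutative ring.

\begin{lemm}\label{radical}
  Let $A$ be a primitive unital subalgebra of rank $5$ or~$6$. Then
  $A^\perp$ is totally singular, and it is an ideal of~$A$.
\end{lemm}
\begin{proof}
  We may assume that $R$ is local. By~\ref{large}, some associator
  $t=(ab)c-a(bc)$ with $a,b,c\in A$ is unimodular. By~\ref{module},
  left multiplication gives an anti-homomorphism from~$A$ to the
  associative algebra $\End(A^\perp)$. So each $u\in A^\perp$
  satisfies $tu=0$. Now $\N(u)t=(tu)\gal u=0$ yields $\N(u)=0$. Hence
  $A^\perp\subseteq A^{\perp\perp}=A$, and $A^\perp$ is an ideal
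  by~\ref{module}.
\end{proof}

\begin{theo}\label{allRings}
  Let $C$ and\/~$C'$ be octonion algebras over any commutative
  ring~$R$, and let $\varphi\colon A\to A'$ be an isomorphism between
  primitive subalgebras. If\/ $R+A$ has rank at least~$5$ at each
  prime then $\varphi$ extends to an isomorphism $C\to C'$.
\end{theo}
\begin{proof}
  Using~\ref{unit} and~\ref{large}, we reduce to the case where $A$
  and~$A'$ are unital of constant rank $5$ or~$6$. Put
  $Y':=(A')^\perp$. We show that the extension problem is linear.

  There is a linear map $g_0\colon C\to C'$ extending~$\varphi$ such
  that $(g_0(c)|\varphi(a))=(c|a)$ for all $c\in C$ and $a\in A$.
  Indeed, this equation holds for $c\in A$ by~\ref{norms}. On a
  complement of~$A$ we define~$g_0$ by projectivity, using that $C'$
  maps onto the dual of~$A'$. Consider the maps $g=g_0+d$ with
  $d\in\Hom(C/A,Y')$, and impose the conditions
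  \begin{equation}\label{lin}
    g(ac)=\varphi(a)g(c),\qquad \N(g(c))=\N(c)
    \qquad\text{for all }a\in A,\ c\in C.
  \end{equation}
  Since $Y'$ is totally singular, we have
  $\N(g(c))=\N(g_0(c))+(g_0(c)|d(c))$. So both conditions are
  inhomogeneous linear equations for~$d$. It suffices to impose them
  on finite generating sets of $A$ and~$C$ and on sums of two
  generators. Thus \eqref{lin} takes the form $L(d)=b$, where $L$ is a
  linear map between finitely generated projective modules. The
  formation of $L$ and~$b$ commutes with localization.

  Over each~$R_\mm$, both $C$ and~$C'$ are split by \ref{radical}
  and~\ref{split}. So $\varphi$ has an extension over~$R_\mm$
  by~\ref{main}. This extension is an isometry that agrees with~$g_0$
  on~$A$, so its difference from~$g_0$ takes values in~$Y'_\mm$. It
  also satisfies~\eqref{lin}. The class of~$b$ in the cokernel of~$L$
  therefore vanishes at each~$\mm$. So it is zero, and \eqref{lin} has
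  a solution~$g$ over~$R$.

  We check locally that $g$ is an algebra isomorphism. Over~$R_\mm$,
  there is $z$ with $A+Az=C$, by~\ref{four} and Nakayama's lemma. The
  pair $(z,g(z))$ is admissible, and
  $g(a+a_1z)=\varphi(a)+\varphi(a_1)g(z)$ for $a,a_1\in A$. So $g$ is
  the isomorphism given by~\ref{double}\ref{surj}.
\end{proof}

By~\ref{sphere}, the bound~$5$ cannot be lowered, even if $C=C'$ is
split.

\section{Orbits of subalgebras}

By~\ref{main}, two primitive unital subalgebras over an LG ring lie in
the same orbit precisely if they are isomorphic. We now list these
orbits. There is no loss in assuming constant rank.

\begin{nthm}{Classification of primitive subalgebras}\label{orbits}
  Let $R$ be an LG ring and\/ $C=\Zor(R)$. The proper primitive unital
  subalgebras of constant rank~$r$ are as follows, and each algebra
  listed occurs.
  \begin{enumerate}
  \item For $r=1$, the ring~$R$. For $r=2$, the algebras
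    $R[X]/(X^2-\alpha X+a)$.
  \item For $r=3$, the algebras $R\oplus R^2$ with $uv=t(v)u$ for
    $u,v\in R^2$, where $t$ is a linear form on~$R^2$. Mapping such an
    algebra to $t(R^2)$ gives a bijection from the set of orbits onto
    the set of ideals of~$R$ that can be generated by two elements.
  \item For $r=4$, the algebras $B(\alpha,\beta,a,b,c)$
    of~\ref{twoGen}.
  \item For $r=5$ and for $r=6$ there is exactly one orbit,
    see~\ref{exas}. Rank~$7$ does not occur.
  \end{enumerate}
  The primitive subalgebras of constant rank that meet~$R$ trivially
  are the kernels of the unital homomorphisms $\chi\colon A\to R$,
  with $A$ as above. Their orbits correspond to the isomorphism
  classes of pairs $(A,\chi)$.

  In a non-split octonion algebra over~$R$, the ranks $3$, $5$, $6$,
  $7$ do not occur for primitive unital subalgebras, and\/ $\{0\}$ is
  the only primitive subalgebra of constant rank that meets~$R$
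  trivially.
\end{nthm}
\begin{proof}
  Existence was shown in~\ref{exas}, and rank~$7$ is excluded
  by~\ref{large}. Let $A$ be primitive and unital of rank~$r$. As
  $A/R$ is free, $A$ has a basis containing~$1$. This settles $r\le2$.
  For $r=4$, we obtain a basis $1,x,y,xy$ from \ref{four}
  and~\ref{LG}, and apply~\ref{twoGen}.

  Let $r=3$, and write $A=R\oplus M$ as in~\ref{rank3}. Let
  $\lambda_c$ denote left multiplication by~$c$ on~$A$. The linear form
  $c\mapsto\operatorname{trace}(\lambda_c)-\T(c)$ maps $1$ to~$1$ and
  vanishes on~$M$. So isomorphisms preserve~$M$, the form $t:=\T|_M$,
  and the ideal~$t(M)$. Conversely, let $t,t'$ be linear forms
  on~$R^2$ with the same image. Then $t'=tP$ and $t=t'P'$ for suitable
  matrices $P,P'$. With $W:=1-PP'$ we have $t(P+WX)=t'$ for every
  matrix~$X$. Over each residue field the images of $P$ and~$W$ span
  the plane, so some~$X$ makes $P+WX$ invertible there. By~\ref{LG}
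  this can be achieved over~$R$, and the two algebras are isomorphic.

  For $r\in\{5,6\}$, the module $Y:=A^\perp$ is a primitive
  subalgebra on which norm and trace vanish, see~\ref{radical}. We
  show that its isomorphism type depends only on~$r$. By~\ref{main},
  there is then only one orbit for~$Y$, and hence for $A=Y^\perp$.

  If $r=5$ then $R\oplus Y$ is primitive of rank~$4$, and has a basis
  $1,x,y,xy$. Subtracting scalars, we may assume $x,y\in Y$. Then $Y$
  is the subalgebra $Rx+Ry+Rxy$ of $B(0,0,0,0,0)$.

  If $r=6$ then $Y$ has a basis $x,y$. Any two elements $u,v\in Y$
  anticommute by~\ref{prop}\ref{quad}. For $a\in A$, we
  use~\ref{module} to compute $\gal a(uv)=(u\gal a)v=(au)v$, and
  likewise $\gal a(vu)=(av)u$. So $(au)v=u(av)$. The map
  $A\to\End(Y)$ is surjective, because modulo each~$\mm$ its kernel
  has dimension at most~$2$ by~\ref{prop}\ref{ann}. Choosing $a$ with
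  $ax=x$ and $ay=0$, we find $xy=0$. Thus the multiplication on~$Y$ is
  trivial.

  If a primitive subalgebra~$K$ meets~$R$ trivially then $R\oplus K$
  is primitive by~\ref{unit}, and $K$ is the kernel of the projection
  onto~$R$. Such a~$K$ is totally singular, since
  $\N(k)=\T(k)k-k^2\in K\cap R$; in particular $R\oplus K\ne C$. The
  statement about the orbits follows from~\ref{main}. Finally, the
  modules $M$, $Y$ and~$K$ are totally singular direct summands in any
  octonion algebra, so the last assertion follows from~\ref{split}.
\end{proof}

\begin{rema}
  The algebra $B(\alpha,\beta,a,b,c)$ is the even Clifford algebra of
  the restriction of~$\N$ to $R+Rx+Ry$. By the correspondence
  in~\cite{V2}, the orbits of rank four are therefore parametrized by
  the similarity classes of ternary quadratic forms that represent a
  unit. A field has two ideals, which give the two unital
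  three-dimensional types in~\cite{KS}. Over a discrete valuation ring
  there are infinitely many.
\end{rema}

\section{Stabilizers and derivations}

Let $\OO$ be an octonion algebra over a field~$F$. As in~\cite{KS},
$\Aut$ denotes the group of $\ZZ$-linear automorphisms, and $\Aut_F$
that of $F$-linear ones. For an automorphism~$\sigma$ of~$F$, let
$\OO^\sigma$ be the ring~$\OO$ with the scalar multiplication
$(\lambda,x)\mapsto\sigma^{-1}(\lambda)x$. This is an octonion algebra
with norm $\N^\sigma:=\sigma\circ\N$.

\begin{nthm}{Groups induced on subalgebras}\label{induced}
  Let $X\ne\{0\}$ be any subalgebra of\/~$\OO$.
  \begin{enumerate}
  \item The stabilizer of\/~$X$ in $\Aut_F(\OO)$ induces the full
    group $\Aut_F(X)$.
  \item An element of\/ $\Aut(X)$ is induced by an element of\/
    $\Aut(\OO)$ if, and only if, it is $\sigma$-semilinear for an
    automorphism~$\sigma$ of\/~$F$ such that\/ $\N^\sigma$ is isometric
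    to~$\N$. If\/ $\OO$ is split then every~$\sigma$ has this property.
  \item Assume that $A:=F+X$ has dimension at least~$4$, and choose
    $z$ with $A+Az=\OO$. Then the pointwise stabilizer of\/~$X$ in
    $\Aut_F(\OO)$ acts sharply transitively on
    $\{z'\in z+A^\perp\mid\N(z')=\N(z)\}$.
  \end{enumerate}
\end{nthm}
\begin{proof}
  The first assertion is a case of~\ref{main}, and the last one
  follows from~\ref{double}\ref{surj}. Each element of $\Aut(\OO)$
  preserves the center~$F$. It is thus $\sigma$-semilinear for
  some~$\sigma$, and gives an $F$-linear isomorphism
  $\OO^\sigma\to\OO$, which is an isometry by~\ref{norms}. Conversely,
  a $\sigma$-semilinear automorphism of~$X$ is an $F$-linear
  isomorphism from $X\subseteq\OO^\sigma$ onto $X\subseteq\OO$. It
  extends by~\ref{main} if the norms are isometric. If $\OO$ is split
  then both norms are hyperbolic.
\end{proof}

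\begin{coro}\label{tuples}
  Two $k$-tuples of elements of\/~$\OO$ lie in the same orbit under
  $\Aut_F(\OO)$ if, and only if, they annihilate the same elements of
  the free unital non-associative $F$-algebra on $k$ generators. In
  particular, tuples that lie in the same orbit over some extension
  field do so over~$F$.
\end{coro}
\begin{proof}
  The condition says that matching the two tuples defines an
  isomorphism between the unital subalgebras they generate.
  Apply~\ref{main}.
\end{proof}

\begin{coro}\label{smooth}
  Let $A$ be a primitive subalgebra of an octonion algebra~$C$ over
  any commutative ring~$R$. Then each $R$-linear derivation $A\to C$
  extends to a derivation of\/~$C$. If\/ $R$ is a field then the
  scheme-theoretic pointwise stabilizer of~$A$ in the automorphism
  group scheme of\/~$C$ is smooth.
\end{coro}
\begin{proof}
  Surjectivity of the restriction map $\Der(C)\to\Der(A,C)$ can be
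  checked locally, so let $R$ be local. Then $R[\varepsilon]$ with
  $\varepsilon^2=0$ is local, too. For $d\in\Der(A,C)$, the map
  $a\mapsto a+\varepsilon d(a)$ is an isomorphism from $A[\varepsilon]$
  onto a primitive subalgebra of~$C[\varepsilon]$. These two
  subalgebras agree over the residue field, so they are both unital or
  both meet $R[\varepsilon]$ trivially (see the proof of~\ref{unit}).
  By~\ref{main} the map extends to an automorphism~$g$. Its
  reduction~$g_0$ modulo~$\varepsilon$ fixes $A$ pointwise. Hence
  $gg_0^{-1}=\mathrm{id}+\varepsilon D$, where $D$ is a derivation
  extending~$d$.

  Over a field, the automorphism group scheme~$G$ is smooth
  (see~\cite[25.14]{KMRT}). Let $Z$ be the pointwise stabilizer
  of~$A$. The orbit of the inclusion map lies in the scheme of algebra
  homomorphisms $A\to C$, whose tangent space at the inclusion is
  $\Der(A,C)$. So
  \[
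    \dim G-\dim Z\le\dim\Der(A,C)=\dim\Lie G-\dim\Lie Z .
  \]
  This gives $\dim\Lie Z\le\dim Z$, and $Z$ is smooth.
\end{proof}

\begin{ndef}{Open Problems}
  The first two problems in~\cite[8.3]{KS} ask for the abstract groups
  $\Aut(X)$ and $\Aut_F(X)$ and for the stabilizers of~$X$. Our
  result~\ref{induced} relates these groups, but we have not listed
  them. It would also be interesting to know for which rings, beyond
  LG rings, the extension theorem holds in ranks two, three and four.
\end{ndef}

\end{document}
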